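\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\rm H}}
\newcommand{\hh}{{\rm h}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\pf}{\noindent{\it Proof. --- }}
\newcommand{\fin}{\hfill$\Box$}

\begin{document}
\title{Monodromy of a family of hypersurfaces:\\ a proof by the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}\label{intro}

Let $Y$ be a connected smooth projective variety over $\C$, of dimension $N+1$, and let $\cO(1)$ be a very ample line bundle on $Y$. Cohomology has complex coefficients throughout. If $j:X\to Y$ is a smooth hypersurface of degree $d$, its vanishing cohomology is the orthogonal of $j^*\HH^N(Y)$ in $\HH^N(X)$ for the intersection form $\langle a,b\rangle=\int_X a\cup b$. A classical theorem of Lefschetz theory says that the monodromy of the family of all such $X$ is irreducible on this space. This note gives a short proof of Otwinowska's extension of that theorem to hypersurfaces through a given subscheme.

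Let $W\subset Y$ be a closed subscheme of dimension $n$, with $N\geq 2n$. Put $I_W^i=\HH^0(Y,\cI_W(i))$, and let $e$ be an integer such that the ideal $I_W=\bigoplus_i I_W^i$ has homogeneous generators of degrees $<e$. Denote by ${\mathcal V}^d(W)\subset I_W^d$ the open set of sections that define a smooth hypersurface. For $F\in{\mathcal V}^d(W)$, with hypersurface $j:X_F\to Y$, let $H(W)\subset\HH^N(X_F)$ be the span of $j^*\HH^N(Y)$ and, if $N=2n$, of the classes of the $n$-dimensional irreducible components of $W$. Monodromy fixes each of these classes and preserves the intersection form, so it acts on $H(W)^\perp$.

\begin{theorem}\label{main}
For every $d\geq e$ and every $F\in{\mathcal V}^d(W)$, the group $\pi_1({\mathcal V}^d(W),F)$ acts irreducibly on $H(W)^\perp$: the only stable subspaces are $0$ and $H(W)^\perp$.
\end{theorem}

The main theorem of \cite{O} (Th\'eor\`eme~2) is this statement for $d\geq Ce$, where $C$ is a constant depending on $Y$. Thus we obtain it with $C=1$, the value conjectured there.

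\medskip

The statement is known; only the proof is at issue here. For smooth $W$, Voisin applies Lefschetz theory to the blow-up of $Y$ along $W$ (see the introduction of \cite{O}). For singular $W$, a general pencil may contain hypersurfaces with singularities worse than nodes at points of $W$, and there are three proofs which overcome this. Otwinowska \cite{O} degenerates $X_F$ to a union of two hypersurfaces, filters its homology, and concludes by an induction and by estimates of Betti numbers. Otwinowska and Saito \cite{OS} reach $d\geq e+1$ by showing that certain extensions in the limit mixed Hodge structure of such a degeneration do not split. Di Gennaro and Franco \cite{DF} reach $d\geq e$. They replace $W$ by a complete intersection of codimension two, through an induction that uses intersection cohomology, and then extend Lefschetz theory to varieties with isolated singularities by studying families of Milnor fibres. Both \cite{OS} and \cite{DF} use Deligne's semisimplicity theorem, and \cite{DF} also uses his invariant cycle theorem.

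\medskip

We keep these two general theorems and dispense with the rest. There is no degeneration, pencil, vanishing cycle or induction, and the singularities of $W$ and of the hypersurfaces play no role. The classical irreducibility theorem is not used either: it is the case $W=\emptyset$ of the proof.

The idea is to work on $X_F\times X_F$. A stable subspace of $\HH^N(X_F)$ gives a projector, hence an invariant class on $X_F\times X_F$, hence a class on the fibre square of the universal hypersurface. Away from $W$ and from the diagonal, this fibre square is open in a vector bundle over an open subset of $Y\times Y$ (Section~\ref{pairs}). There the class must come from $Y\times Y$ (Section~\ref{hodge}). Neither $W$ nor $Y\times Y$ contributes anything on $H(W)^\perp$. Only the diagonal remains, so the projector is a scalar on $H(W)^\perp$ (Section~\ref{proof}).

The method has two sources. Over finite fields, Katz \cite{K1,K2} proves irreducibility of monodromy by computing a second moment for a space of functions that separates points; our argument is a cohomological counterpart of that computation. Viewing the fibre square of a universal family as a bundle over pairs of distinct points is a device used for Chow groups by Voisin \cite{V}, in the line of Nori \cite{N}, and later by Fu, Laterveer and Vial \cite{FLV}. To our knowledge these ideas have not been applied to Theorem~\ref{main} before.

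\section{Pairs of points on a hypersurface containing $W$}\label{pairs}

We assume $d\geq e$ and fix $F\in{\mathcal V}^d(W)$. We write
$$V=I_W^d,\quad B={\mathcal V}^d(W),\quad X=X_F,\quad U=Y\setminus W,\quad X^\circ=X\setminus W.$$
The universal hypersurface $\cX\to B$ is smooth and projective. So is its fibre square
$$\cZ=\cX\times_B\cX=\{(G,x,y)\in B\times Y\times Y\ |\ G(x)=G(y)=0\}\longrightarrow B,$$
whose fibre over $F$ is $X\times X$. Let $\cZ^\circ\subset\cZ$ be the open subset where $x,y\in U$, and let $D\subset\cZ^\circ$ be the closed subset where $x=y$. Then $D$ is isomorphic to an open subset of $\cX$, so it is smooth over $B$ and has codimension $N$ in $\cZ^\circ$. Finally, put $T=\{(x,y)\in U\times U\ |\ x\neq y\}$.

\begin{lemma}\label{bundle}
Through the projection $(G,x,y)\mapsto(x,y)$, the variety $\cZ^\circ\setminus D$ is a Zariski open subset of a vector bundle over $T$. Moreover $D$ is connected or empty.
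\end{lemma}

\pf
Let $(x,y)\in T$. One of the generators of $I_W$ does not vanish at $x$. Multiplying it by a power of a linear form, we get $A\in I_W^{d-1}$ with $A(x)\neq0$. Choose $L\in\HH^0(Y,\cO(1))$ vanishing at $y$ but not at $x$. Then $AL\in V$ vanishes at $y$ but not at $x$. By symmetry, the evaluation map $V\to\cO(d)|_x\oplus\cO(d)|_y$ is onto. Its kernels therefore form a vector bundle over $T$, and $\cZ^\circ\setminus D$ is the open subset of this bundle where $G\in B$.

In the same way, the kernels of the surjections $V\to\cO(d)|_x$ form a vector bundle over the irreducible variety $U$, and $D$ is a Zariski open subset of it.
\fin

\section{Results from Hodge theory}\label{hodge}

\subsection{Notation and reminders}

Let $Z$ be a smooth quasi-projective variety, not necessarily connected. By Hironaka's theorem it has a smooth compactification $\overline Z$, that is, it is a dense Zariski open subset of a smooth projective variety. We call a class in $\HH^k(Z)$ {\em extendable} if it lies in the image of $\HH^k(\overline Z)$. Apart from standard algebraic topology, the proof of Theorem~\ref{main} uses only the following results of Deligne. They are stated in \cite{D} with rational coefficients and persist after extension of scalars.

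\begin{itemize}
\item[(D1)] The space of extendable classes does not depend on $\overline Z$, and the pull-back of an extendable class by a morphism of smooth quasi-projective varieties is extendable. (This space is the weight $k$ part of $\HH^k(Z)$; see \cite[3.2.5 and 3.2.17]{D}.)
\end{itemize}
Let $Z\to S$ be a smooth projective morphism, where $S$ is smooth, connected and quasi-projective, and let $s\in S$.
\begin{itemize}
\item[(D2)] Every class in $\HH^k(Z_s)$ fixed by $\pi_1(S,s)$ is the restriction of an extendable class on $Z$ \cite[4.1.1]{D}.
\item[(D3)] The representation of $\pi_1(S,s)$ on $\HH^k(Z_s)$ is semisimple \cite[4.2.6]{D}.
\end{itemize}

\subsection{Extendable classes on $\cZ^\circ\setminus D$}

\begin{lemma}\label{ambient}
Every extendable class on $\cZ^\circ\setminus D$ is the pull-back of a class on $Y\times Y$.
\end{lemma}

\pf
Let $\pi:E\to T$ be the vector bundle of Lemma~\ref{bundle} and $\sigma$ its zero section. We may assume that $\cZ^\circ\setminus D$ is nonempty, hence dense in the irreducible variety $E$. A smooth compactification of $E$ is then one of $\cZ^\circ\setminus D$, so by (D1) the given class is the restriction of an extendable class $v$ on $E$. Since $\sigma\circ\pi$ is homotopic to the identity, $v=\pi^*\sigma^*v$. By (D1) again, $\sigma^*v$ is extendable, and so it comes from the smooth compactification $Y\times Y$ of $T$.
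\fin

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Reduction to invariant bilinear forms}

Put $\Gamma=\pi_1(B,F)$ and $M=H(W)^\perp$. The theorem rests on the following proposition, proved in Section~\ref{proofkey}.

\begin{prop}\label{key}
For every $\Gamma$-invariant bilinear form $\beta$ on $\HH^N(X)$ there is a constant $c\in\C$ such that $\beta(a,b)=c\,\langle a,b\rangle$ for all $a,b\in M$.
\end{prop}

\noindent{\it End of the proof of Theorem~\ref{main}. --- }
We first check that the intersection form is nondegenerate on $M$. By Poincar\'e duality its radical is $M\cap H(W)$. A nonzero element $a$ of this space would be fixed by $\Gamma$, so by (D3) there would be an invariant linear form $\ell$ on $\HH^N(X)$ with $\ell(a)=1$. Proposition~\ref{key} for $\beta=\ell\otimes\ell$ would then give $1=c\,\langle a,a\rangle=0$.

Now let $M'\subset M$ be a stable subspace. By (D3) it is the image of a $\Gamma$-equivariant projector $p$ of $\HH^N(X)$. Proposition~\ref{key} for $\beta(a,b)=\langle pa,b\rangle$ gives a constant $c$ with $\langle pa-ca,b\rangle=0$ for all $a,b\in M$. As $pa-ca\in M$, it follows that $pa=ca$ for all $a\in M$. Hence $M'=p(M)$ is $0$ or $M$.
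\fin

\subsection{Proof of Proposition~\ref{key}}\label{proofkey}

For $a,b\in\HH^N(X)$ write $a\times b={\rm pr}_1^*a\cup{\rm pr}_2^*b$. By Poincar\'e duality there is a unique class $\gamma\in\HH^N(X)\otimes\HH^N(X)\subset\HH^{2N}(X\times X)$ such that
$$\beta(a,b)=\int_{X\times X}\gamma\cup(a\times b)\qquad\text{for all }a,b\in\HH^N(X).$$
The monodromy of $\cZ\to B$ acts diagonally on this tensor product, so by uniqueness it fixes $\gamma$. By (D2), $\gamma$ is the restriction of an extendable class $\widetilde\gamma\in\HH^{2N}(\cZ)$.

Let $q:\cZ\to Y\times Y$ be the projection. By (D1) and Lemma~\ref{ambient}, there is $\alpha\in\HH^{2N}(Y\times Y)$ such that $\widetilde\gamma-q^*\alpha$ vanishes on $\cZ^\circ\setminus D$. Since $D$ is a closed submanifold of complex codimension $N$, we have the Gysin exact sequence
$$\HH^0(D)\longrightarrow\HH^{2N}(\cZ^\circ)\longrightarrow\HH^{2N}(\cZ^\circ\setminus D).$$
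As $D$ is connected or empty, $\widetilde\gamma-q^*\alpha=c\,[D]$ on $\cZ^\circ$ for some $c\in\C$. Being smooth over $B$, the variety $D$ meets the fibre $X^\circ\times X^\circ$ transversally, along the diagonal. If $\Delta$ denotes the diagonal of $X\times X$, we conclude that
\begin{equation}\label{decomp}
\gamma-(j\times j)^*\alpha-c\,[\Delta]\quad\text{restricts to zero on }X^\circ\times X^\circ.
\end{equation}

Now let $a,b\in M$. The space $\HH_N(W)$ is zero if $N>2n$, and is spanned by the fundamental classes of the $n$-dimensional components of $W$ if $N=2n$. In both cases $a$ and $b$ restrict to zero on $W$. By the exact sequence
$$\HH^N_c(X^\circ)\longrightarrow\HH^N(X)\longrightarrow\HH^N(W),$$
they are represented by closed forms with compact support in $X^\circ$. So $a\times b$ is represented by a closed form with compact support in $X^\circ\times X^\circ$, and it pairs to zero with the class in (\ref{decomp}). This means that
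$$\beta(a,b)=\int_{X\times X}(j\times j)^*\alpha\cup(a\times b)\ +\ c\,\langle a,b\rangle.$$
By the K\"unneth formula, the integral is a sum of terms $\pm\langle j^*\alpha',a\rangle\langle j^*\alpha'',b\rangle$ with $\alpha',\alpha''\in\HH^N(Y)$. These vanish because $a$ is orthogonal to $j^*\HH^N(Y)$.
\fin

\medskip

\noindent{\it Remark on the hypothesis. --- }
The inequality $d\geq e$ served only to make $V\to\cO(d)|_x\oplus\cO(d)|_y$ surjective for distinct points $x,y\notin W$. For this it is enough that $W$ be the set-theoretic zero locus of $I_W^{d-1}$. In particular the proof covers the setting of \cite{OS} and \cite{DF}, where $\cI_W(d-1)$ is globally generated.

\medskip

\noindent{\it Remark on the zero space. --- }
As in the classical case, $M$ can be zero in small degree. It is nonzero for $d\geq Ce$, with $C$ depending only on $(Y,\cO(1))$, so the theorem of \cite{O} also follows if irreducible representations are required to be nonzero. Indeed, if $N\geq1$, a holomorphic $N$-form on $X$ vanishes on every component of $W$, and adjunction gives
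$$\dim M\geq\hh^0(K_X)-\dim\HH^N(Y)\geq\hh^0(K_Y(d))-\hh^0(K_Y)-\dim\HH^N(Y).$$
This bound is independent of $W$ and positive for large $d$. If $N=0$, then $W$ has at most $(e-1)\deg Y$ points, so $\dim M\geq(d-e+1)\deg Y-1>0$ for $d\geq 2e$.

\end{document}
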